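\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\al}{\mathfrak a}
\newcommand{\Mb}{\overline{\mathcal M}_{1,n}}
\newcommand{\Cb}{\overline{\mathcal C}_{1,n}}
\DeclareMathOperator{\Simp}{Simp}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}
\title[Fine compactified moduli on Kodaira fibres]{Fine compactified moduli of sheaves of any rank on Kodaira fibres}
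\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the open and proper families of simple sheaves of arbitrary rank on the nonmultiple fibres of minimal elliptic surfaces, including the nonreduced ones. For coprime rank and degree, we show that every simple sheaf is stable for some polarisation, and we describe the whole nonseparated space of simple sheaves by means of an affine Coxeter complex. The smoothable fine compactified moduli spaces correspond to its alcoves, and on additive fibres there are no others.

We then classify fine compactified moduli spaces for regular families of such curves over a base of any dimension. The answer is a set of integer valued functions on subcurves that does not depend on the rank. For nodal curves and rank one we recover the classification of Pagani and Tommasi.
\end{abstract}
\maketitle

\section{Introduction}

By a theorem of Atiyah \cite{At}, the simple vector bundles of coprime rank $r$ and degree $d$ on an elliptic curve are parametrised by the curve itself. When the curve becomes reducible, the space of simple sheaves is no longer separated, and a compact moduli space has to be selected inside it. The usual selection is made by a polarisation. One would like to know all the possible selections.

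Pagani and Tommasi \cite{PT} made this question precise in rank one. They defined a fine compactified Jacobian as a connected, open and proper subspace of the space of simple sheaves. For a nodal curve of genus one they proved that the smoothable ones come from polarisations, and over $\Mb$ they obtained a classification by \emph{mildly superadditive} functions. The rank one theory has since been developed for nodal curves of any genus in \cite{PT2, Vi, FPV}. These works rest on the description of a rank one sheaf by its multidegree and by the nodes at which it is not free.

Here we remove, in genus one, both the restriction on the rank and the restriction to nodal curves. By a \emph{Kodaira curve} we mean a nonmultiple scheme-theoretic fibre of a relatively minimal elliptic surface. Thus the nonreduced types $I_n^*$, $IV^*$, $III^*$ and $II^*$ are allowed. Throughout, $r\geq1$ and $d$ are coprime. The polarisations of degree $d$ on a Kodaira curve $F$ form an affine space, which the root system of $F$ divides into simplices called \emph{alcoves}. Our first result describes all simple sheaves.

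\begin{theorem*}[Proposition~\ref{key}, Theorem~\ref{structure}]
Every simple sheaf of rank $r$ and degree $d$ on a Kodaira curve $F$ is stable for some polarisation. The space of these sheaves is obtained by gluing copies of $F$, one for each alcove, according to the incidence relations of the affine Coxeter complex. In particular it does not depend on $r$.
\end{theorem*}

From this we deduce the classification for a single curve.

\begin{theorem*}[Theorem~\ref{single}]
The smoothable fine compactified moduli spaces of rank $r$ and degree $d$ on $F$ are in bijection with the alcoves, and each is isomorphic to $F$. If $F$ is not of type $I_n$, every fine compactified moduli space is smoothable.
\end{theorem*}

For families the answer is expressed in terms of \emph{root subcurves}, that is, divisors $0<Z<F$ with $\chi(\cO_Z)=1$. We consider \emph{regular} families, in which each fibre has a one-parameter smoothing with nonsingular total space (Definition~\ref{regular}).

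\begin{theorem*}[Theorem~\ref{families}]
Let $X/B$ be a regular family of Kodaira curves. Its fine compactified moduli spaces of rank $r$ and degree $d$ are in bijection with the integer valued functions $f$ on deformation classes of root subcurves such that
\[
f(Z)+f(X_b-Z)=d-1,\qquad 0\leq f(Z+Z')-f(Z)-f(Z')\leq1
\]
whenever the arguments are root subcurves of one fibre $X_b$.
\end{theorem*}

Mild superadditivity thus turns out to be the type $A$ case of Shi's inequalities \cite{Shi} for the alcoves of an affine Weyl group. In Corollary~\ref{universal} we apply the theorem to the universal curve over $\Mb$, and classify its fine compactified moduli spaces in every rank.

The main point is the construction of a polarisation from a simple sheaf $E$. We deform $E$ on an elliptic surface containing $F$. Every proper subsheaf of $E$ cuts out a nonzero effective divisor in the two-dimensional deformation space, and the multiplicities of that divisor are the required polarisation. No classification of indecomposable sheaves is used.

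Several ingredients are known. The smoothness of the deformation space is due to Mukai \cite{Mu}, and the Fourier--Mukai theory of stable sheaves on elliptic surfaces to Bridgeland \cite{Br, BM}. The relation between polarisations and ample classes on the moduli space follows the pattern of the positivity lemma of Bayer and Macr\`i \cite{BaMa}; our key proposition goes in the opposite direction. Simple vector bundles on reduced plane cubics were classified in \cite{BDG}, and semistable sheaves on singular genus one curves were studied in \cite{HLST}.

The argument uses that the deformation space is a surface. It does not give a classification in higher genus, and we do not treat multiple fibres or moduli spaces with strictly semistable points.

\subsection{Notation}
We work over $\C$. A \emph{smoothing} of a Kodaira curve $F$ is a relatively minimal elliptic fibration $S\to T$, with $S$ a nonsingular surface, whose fibre over a point $0\in T$ is $F$. We write $F=\sum_{i=0}^{\ell}m_iC_i$ with $m_0=1$, and $\Lambda=\bigoplus\Z C_i$.

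If $F$ is reducible, then $\Lambda$, with the opposite of the intersection form, is an affine root lattice with null root $F$ \cite[V.7]{BHPV}. For an effective divisor $Z$ supported on $F$ we have $\chi(\cO_Z)=-Z^2/2$. The root subcurves not containing $C_0$ are the positive roots of a finite root system of rank $\ell$, and the others are their complements $F-Z$. Every class of square $-2$ has the form $Z+jF$ with $Z$ a root subcurve, and every class of square $0$ is a multiple of $F$. An irreducible $F$ has no root subcurves.

For a coherent sheaf $A$ on $F$, let $c(A)\in\Lambda$ record its lengths at the generic points. On a smoothing we have $A\otimes\omega_S\cong A$, and
\begin{equation}\label{RR}
\chi(A,A')=-c(A)\cdot c(A'),\qquad \Ext^2_S(A,A')=\Hom(A',A)^\vee .
\end{equation}
A sheaf is \emph{simple} if it is pure of dimension one and its only endomorphisms are scalars. By \eqref{RR}, a simple sheaf has $c(A)^2\geq-2$. A sheaf $E$ has \emph{type} $(r,d)$, or rank $r$ and degree $d$, if $c(E)=rF$ and $\chi(E)=d$.

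\section{Fine compactified moduli spaces}

\begin{definition}\label{regular}
A \emph{regular family of Kodaira curves} is a flat projective morphism $X\to B$, with $B$ a nonsingular connected variety or Deligne--Mumford stack, having the following property. For every closed point $b\in B$ there is a morphism $(T,0)\to(B,b)$ from a nonsingular curve such that $X_b$ is a Kodaira curve and $X\times_BT\to T$ is a smoothing of it.
\end{definition}

Fix such a family. The simple sheaves on its fibres are parametrised by a space $\Simp(X/B)$, which is an algebraic space relative to $B$ \cite{AK}. Let $\Simp^{r,d}(X/B)$ be the locus of sheaves of type $(r,d)$.

Let $H$ be the union of the components of the relative Hilbert scheme that parametrise subschemes with $\chi=1$ and with degree strictly between $0$ and the degree of a fibre. The pure one-dimensional part of such a subscheme is a divisor $0<Z<X_b$. It already has $\chi(\cO_Z)\geq1$, so it is the whole subscheme. Hence the points of $H$ are exactly the root subcurves, and $H$ is finite over $B$. The connected components of $H$ are the \emph{deformation classes} of root subcurves.

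Every multidegree occurs for a line bundle on $X_b$, and line bundles on curves are unobstructed. So each $b$ has a connected \'etale neighbourhood $U$ such that every multidegree on $X_b$ is that of a line bundle on $X_U$, and every connected component of $H_U$ meets the fibre over $b$. We call such a neighbourhood \emph{small}.

\begin{lemma}\label{type}
Having type $(r,d)$ is a closed condition in flat families of sheaves, and an open condition in flat families of simple sheaves.
\end{lemma}
\begin{proof}
We work over a small neighbourhood $U$ of $b$. For a line bundle $L$ on $X_U$, the number $L\cdot c(E)=\chi(E\otimes L)-\chi(E)$ is locally constant in flat families. These numbers determine $c(E)$ for a sheaf on $X_b$, which proves closedness.

Let $E'$ be a simple sheaf on $X_{b'}$ with the same numbers as a sheaf of type $(r,d)$ on $X_b$. Since $c(E')^2\geq-2$, either $c(E')=jX_{b'}$, and then $j=r$, or $c(E')=Z'+jX_{b'}$ for a root subcurve $Z'$. In the second case, choose $Z\subset X_b$ in the component of $H_U$ containing $Z'$. Then $Z+jX_b=rX_b$, which is impossible.
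\end{proof}

The following extends the definition of \cite{PT}.

\begin{definition}
A \emph{fine compactified moduli space} of type $(r,d)$ for $X/B$ is a nonempty open subspace of $\Simp^{r,d}(X/B)$ that is proper over $B$ and surjects onto it.

For a single Kodaira curve $F$, it is a nonempty, connected, open and proper subspace of $\Simp^{r,d}(F)$. It is \emph{smoothable} if it is the central fibre of a fine compactified moduli space for some smoothing of $F$.
\end{definition}

On a nonsingular fibre, simple sheaves are stable, they exist only for coprime rank and degree, and the determinant identifies $\Simp^{r,d}$ with $\Pic^d$ \cite{At}. For families and for smoothable moduli spaces, coprimality is therefore no restriction.

\subsection{Moduli spaces arising from polarisations}

\begin{definition}
The space of \emph{polarisations} on $F$ is
\[
V^d(F)=\{\phi\in\Hom(\Lambda,\R):\phi(F)=d\}.
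\]
For a sheaf $A$ put $u_\phi(A)=\phi(c(A))-r\chi(A)$. A pure sheaf $E$ of type $(r,d)$ is \emph{$\phi$-stable} if $u_\phi(A)>0$ for all subsheaves $0\neq A\subsetneq E$, and \emph{$\phi$-semistable} if $u_\phi(A)\geq0$ for all of them.

The \emph{walls} are the hyperplanes $\phi(Z)=k$, with $Z$ a root subcurve and $k\in\Z$. The \emph{alcoves} are the connected components of their complement.
\end{definition}

The walls do not depend on $r$. They cut $V^d(F)$ into the Coxeter complex of an affine Weyl group \cite[Chapter~4]{Hu}. If $F$ is irreducible, $V^d(F)$ is a point, which is its only alcove.

Tensoring by a line bundle $L$ replaces $\phi$ by $\phi+r\deg L$. For $L$ sufficiently ample and $\phi$ rational, our notion becomes Simpson's stability \cite{Si}. We may therefore use his projective relative moduli spaces.

\begin{lemma}\label{chambers}
If a rational $\phi$ lies in an alcove, then every $\phi$-semistable sheaf of type $(r,d)$ is $\phi$-stable. The set of polarisations for which a given sheaf is stable is open, and it contains every alcove that it meets.
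\end{lemma}
\begin{proof}
A Jordan--H\"older factor $A$ of a strictly semistable sheaf is simple and has $u_\phi(A)=0$. If $c(A)=jF$, then $0<j<r$ and $jd=r\chi(A)$, against coprimality. Otherwise $c(A)=Z+jF$, and then $\phi(Z)\in\Z$.

For a fixed $E$, the class $c(A)$ of a subsheaf takes finitely many values and $\chi(A)$ is bounded above. So $E$ is stable on a set defined by finitely many strict rational affine inequalities. If this set met an alcove without containing it, $E$ would be strictly semistable at a rational point of the alcove.
\end{proof}

We write $M_\al(F)\subset\Simp^{r,d}(F)$ for the open subspace of sheaves that are stable on the alcove $\al$. Lemmas~\ref{type} and~\ref{chambers}, together with \cite{Si}, give the following.

\begin{corollary}\label{relative}
Let $U\to B$ be \'etale. Let $\phi$ be a $\Q$-line bundle of relative degree $d$ on $X_U$ whose multidegree on every fibre lies in an alcove. Then the $\phi$-stable sheaves form an open subspace $M_\phi\subset\Simp^{r,d}(X_U/U)$ that is proper over $U$.
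\end{corollary}

\section{Simple sheaves on a Kodaira curve}

In this section $F$ is singular, since for nonsingular $F$ the results are Atiyah's. Fix a smoothing $S\to T$. After a base change \'etale at $0$ and a compactification, we may assume that $S$ is projective and has a section. After a further cover of degree at least $24$ unramified over $0$, we may also assume $\chi(\cO_S)\geq2$. By the canonical bundle formula $\omega_S$ is then the pull-back of a base point free line bundle. Hence every fibre has a neighbourhood on which some global $2$-form has no zeros. We put $\Simp=\Simp^{r,d}(S/T)$.

\begin{lemma}\label{surface}
The space $\Simp$ is nonsingular of dimension two, with tangent space $\Ext^1_S(E,E)$ at $E$. It carries a nowhere vanishing $2$-form near each fibre over $T$, and these fibres are curves.
\end{lemma}
\begin{proof}
In a family of simple sheaves on $S$ supported on fibres, a local coordinate of $T$ acts as a function on the parameter space. Hence $\Simp$ is an open subspace of the space of simple sheaves on $S$. By \eqref{RR}, $\Ext^1_S(E,E)$ has dimension two.

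Let $\omega$ be a $2$-form on $S$ with no zeros near the support of $E$. The trace $\Ext^2_S(E,E)\to H^2(\cO_S)$ is dual to the surjection $H^0(\omega_S)\to\Hom(E,E\otimes\omega_S)$, so it is injective. By the theorem of Mukai and Artamkin, $\Simp$ is nonsingular at $E$, and $\omega$ induces a $2$-form that is nondegenerate there (\cite{Mu}, \cite[Sections~4.5, 10.3 and~10.4]{HL}).

Let $Y$ be an affine \'etale chart with a universal sheaf $\cE$. Up to a constant, the induced form is the push-forward to $Y$ of $\mathrm{ch}_2(\cE)\cup\omega$ in Hodge cohomology. Suppose that $Y$ lies over one point $t\in T$. Then $\mathrm{ch}_2(\cE)$ is the class of a cycle supported on $S_t\times Y$. The form $\omega$ pulls back to zero on a resolution of each component of that cycle, so the induced form vanishes. This is a contradiction.
\end{proof}

\subsection{The polarisation of a simple sheaf}

Let $x\in\Simp$ be a point over $0$, corresponding to a sheaf $E$. Choose an \'etale neighbourhood $Y$ of $x$ with a universal sheaf $\cE$ on $S\times Y$, and let $p\colon S\times Y\to Y$ be the projection. For a coherent sheaf $A$ on $F$, set
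\[
W(A)=Rp_*R\mathcal Hom(A\boxtimes\cO_Y,\cE).
\]
This is a perfect complex in degrees $0,1,2$, whose fibre at $y$ computes $\Ext^*_S(A,\cE_y)$. It is acyclic away from the curve $Y_0$. For each irreducible component $\Gamma$ of $Y_0$ through $x$, define
\[
\lambda_\Gamma(A)=-\sum_i(-1)^i\operatorname{length}_\Gamma\mathcal H^i(W(A)).
\]
The function $\lambda_\Gamma$ is additive on exact sequences. Since $F$ is connected and its components are rational, $(c,\chi)$ identifies the Grothendieck group $K(F)$ of coherent sheaves with $\Lambda\oplus\Z$. So $\lambda_\Gamma$ is a linear function of $c(A)$ and $\chi(A)$.

\begin{proposition}\label{key}
Each $\lambda_\Gamma$ is a positive multiple of $u_{\phi_\Gamma}$ for a unique $\phi_\Gamma\in V^d(F)$. The sheaf $E$ is stable for every convex combination of the points $\phi_\Gamma$, $\Gamma\ni x$, in which all coefficients are positive.
\end{proposition}
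\begin{proof}
For the first statement we must show that $\lambda_\Gamma$ is negative on the class of a point and zero on the class of $E$.

Let $s\in F$. As $\cE$ has projective dimension one, $W(\cO_s)$ is locally a generically injective map of free modules in degrees $1$ and $2$. Its cokernel is $\cE|_{\{s\}\times Y}$, whose support contains $Y_0$. Thus $\lambda_\Gamma(\cO_s)<0$.

Near $x$, the complex $W(E)$ has a minimal model $\cO\to\cO^2\to\cO$. The linear parts of its differentials are the Yoneda products with $T_xY=\Ext^1_S(E,E)$. The first product is the identity of $\Ext^1_S(E,E)$, and the second is the perfect pairing of Serre duality. Hence the two entries of each differential generate the maximal ideal of $x$. The complex is therefore acyclic on a punctured neighbourhood of $x$, and $\lambda_\Gamma(E)=0$.

Now let $0\neq A\subsetneq E$. Since $E$ is simple, $\Hom(E,A)=0$, so $\Ext^2_S(A,E)=0$ by \eqref{RR}. Near $x$, the complex $W(A)$ is then a map of free modules in degrees $0$ and $1$ that is invertible away from $Y_0$. The divisor of its determinant is $\sum_\Gamma\lambda_\Gamma(A)\Gamma$. This divisor is effective, and it passes through $x$ because $\Hom(A,E)\neq0$. So the numbers $\lambda_\Gamma(A)$ are nonnegative and not all zero, which proves the second statement.
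\end{proof}

We denote by $\sigma(x)$ the convex hull of the points $\phi_\Gamma$, $\Gamma\ni x$. It does not depend on the chart.

\subsection{The Coxeter complex}

Let $\al$ be an alcove. Choose a $\Q$-divisor $\phi$ on $S$ of fibre degree $d$ that lies in $\al$ on $F$ and in some alcove on every other fibre, and put $M_\al=M_\phi$. By Lemma~\ref{surface} and Atiyah's theorem, $M_\al$ is an irreducible nonsingular projective surface. It is relatively minimal over $T$, because its canonical bundle is trivial near each fibre.

The determinant and the section identify the generic fibre of $M_\al$ with that of $S$, in the same way for all $\al$. By the uniqueness of relatively minimal models, this identification extends to an isomorphism
\[
q_\al\colon M_\al\xrightarrow{\ \sim\ }S
\]
over $T$. Put $\Gamma_i=q_\al^{-1}(C_i)$.

\begin{lemma}\label{vertices}
The points $\phi_{\Gamma_0},\dots,\phi_{\Gamma_\ell}$ are the vertices of $\al$. With this numbering, the Coxeter diagram of $\al$ is the affine Dynkin diagram of $F$.
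\end{lemma}
\begin{proof}
We may assume that $F$ is reducible. There is a universal sheaf $\cE$ on $S\times M_\al$, because $S$ has a section and $\gcd(r,d)=1$. By \cite[Corollary~2.8]{BM}, the universal sheaf of a smooth, complete, two-dimensional fine moduli space of stable sheaves with $E\otimes\omega_S\cong E$ defines an equivalence. We thus have an equivalence $\Phi\colon D^b(M_\al)\to D^b(S)$, and by adjunction $W(\Phi(G))=G^\vee$. Both $\Phi$ and its inverse preserve the property of being supported over $0$.

It follows that the map
\[
\gamma\colon K(F)\longrightarrow\bigoplus_i\Z\Gamma_i,\qquad \gamma(A)=\sum_i\lambda_{\Gamma_i}(A)\,\Gamma_i
\]
is surjective, with kernel generated by the class of a sheaf of type $(r,d)$. By \eqref{RR} it satisfies $\gamma(A)\cdot\gamma(A')=c(A)\cdot c(A')$. For each $\psi\in V^d(F)$ we can therefore write uniquely
\[
u_\psi=\sum_i t_i(\psi)\,\lambda_{\Gamma_i}.
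\]
By Proposition~\ref{key}, the affine functions $t_i$ are positive multiples of the barycentric coordinates of a simplex with vertices $\phi_{\Gamma_i}$.

Since $\gcd(r,d)=1$, the walls are exactly the hyperplanes $u_\psi(\alpha)=0$ for the classes $\alpha\in K(F)$ with $c(\alpha)^2=-2$. Under $\gamma$ they become the hyperplanes of the real roots of $\bigoplus\Z\Gamma_i$, whose simple roots correspond to the $t_i$. So the simplex $\{t_i>0\text{ for all }i\}$ is an alcove with the stated diagram.

To identify it with $\al$, it suffices to prove that $t_i(\psi)\geq0$ for rational $\psi\in\al$. For $k\gg0$ the object $P=\Phi(\cO_{\Gamma_i}(k))$ is a sheaf, namely the direct image on $S$ of $\cE|_{S\times\Gamma_i}(k)$. From $W(P)=\cO_{\Gamma_i}(k)^\vee$ we get $\gamma(P)=\Gamma_i$, so $t_i(\psi)=u_\psi(P)$.

Evaluation at $N$ distinct points $y_j\in\Gamma_i$ gives a map $P\to\bigoplus_j\cE_{y_j}$, whose kernel is the direct image of $\cE|_{S\times\Gamma_i}(k-N)$. The sheaf $\cE|_{S\times\Gamma_i}$ is Cohen--Macaulay with support $F\times\Gamma_i$, so this kernel vanishes for $N\gg0$. Thus $P$ is a subsheaf of a direct sum of $\psi$-stable sheaves of type $(r,d)$, and $u_\psi(P)\geq0$.
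\end{proof}

From now on we shrink $T$ so that $F$ is the only singular fibre. By Proposition~\ref{key} and Lemma~\ref{chambers}, the open subspaces $M_\al$ cover $\Simp$. The maps $q_\al$ agree on the generic fibre, so they glue to an \'etale morphism
\[
q\colon\Simp\longrightarrow S .
\]

\begin{theorem}\label{structure}
The vertices of the Coxeter complex carry labels $0,\dots,\ell$, identifying the diagram of each alcove with that of $F$, with the following properties.
\begin{enumerate}
\item For $x\in\Simp^{r,d}(F)$, the simplex $\sigma(x)$ is a face of the complex, and its set of labels is $\{i:q(x)\in C_i\}$.
\item We have $x\in M_\al(F)$ if and only if $\sigma(x)$ is a face of $\al$.
\end{enumerate}
Hence $\Simp^{r,d}(F)$ is the union of copies of $F$ indexed by the alcoves. The copies of $\al$ and $\al'$ are glued by the identity along the complement of those $C_i$ for which the $i$-th vertices of $\al$ and $\al'$ differ.
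\end{theorem}
\begin{proof}
If $x\in M_\al(F)$, then $\sigma(x)$ is a face of $\al$ by Lemma~\ref{vertices}. Conversely, let $\sigma(x)$ be a face of $\al$. The sheaf $x$ is stable at the barycentre of $\sigma(x)$ by Proposition~\ref{key}, hence on $\al$ by Lemma~\ref{chambers}. This proves (2).

Give the label $i$ to the vertex $\phi_{\Gamma_i}$ of $\al$. If this is also a vertex of $\al'$, a general point of $\Gamma_i$ lies in $M_{\al'}(F)$ by (2) and maps to $C_i$. So the label does not depend on the alcove, and (1) follows. The last statement is a reformulation of (1) and (2).
\end{proof}

\subsection{Classification for a single curve}

\begin{lemma}\label{coxeter}
Let $v_0,\dots,v_\ell$ be vertices with labels $0,\dots,\ell$. Suppose that $v_i$ and $v_j$ span an edge whenever $i$ and $j$ are adjacent in the diagram. Then the $v_i$ are the vertices of an alcove.
\end{lemma}
\begin{proof}
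This is clear for $\ell\leq1$. Suppose that the diagram is a tree. We show by induction that $\{v_j:j\in J\}$ spans a face for every subtree $J$. Let $k\notin J$ be adjacent to $j\in J$. The link of $v_j$ is the join of the Coxeter complexes of the components of the diagram with $j$ removed, and the component containing $k$ does not meet $J$. So $v_k$ and the face with labels $J\setminus\{j\}$ lie in different factors of the join. Together with $v_j$ they span a face.

In the remaining case the diagram is a cycle of length $n=\ell+1\geq3$. The vertices are the points of $\Z^n/\Z(1,\dots,1)$, and after renumbering the label of a vertex is the sum of its coordinates modulo $n$. The hypothesis says that $v_{i+1}-v_i$ is a standard basis vector for each $i\in\Z/n\Z$. These $n$ vectors add up to a multiple of $(1,\dots,1)$, so they are distinct. This is the description of the vertex set of an alcove.
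\end{proof}

\begin{theorem}\label{single}
The map $\al\mapsto M_\al(F)$ is a bijection between the alcoves and the smoothable fine compactified moduli spaces of type $(r,d)$ on $F$. Each of them is isomorphic to $F$. If $F$ is not of type $I_n$, there are no other fine compactified moduli spaces.
\end{theorem}
\begin{proof}
Each $M_\al(F)$ is smoothable and isomorphic to $F$, and the map is injective by Theorem~\ref{structure}. Let $Y$ be any fine compactified moduli space. The map $q\colon Y\to F$ is \'etale and proper, so it is a connected covering.

Suppose first that it has degree one. Let $v_i$ be the vertex $\sigma(y)$, for $y$ a general point of $Y$ over $C_i$. As $Y$ is open, for each $x\in Y$ the face $\sigma(x)$ is spanned by the $v_i$ with $q(x)\in C_i$. By Lemma~\ref{coxeter} the $v_i$ are the vertices of an alcove $\al$, and $Y\subset M_\al(F)$ by Theorem~\ref{structure}. Both spaces map isomorphically to $F$, so they are equal.

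If $F$ is not of type $I_n$, it is simply connected and the degree is one. If $Y$ is smoothable, take for $S$ a smoothing over which it extends. On the extension, $q$ is \'etale and proper, and it is injective on the generic fibre. So again the degree is one.
\end{proof}

\begin{example}
Let $W$ be the finite Weyl group of $F$ and $h$ its index of connection. Line bundles of degree zero act on $V^d(F)$ through $r$ times the weight lattice. Up to tensor product there are therefore $r^\ell|W|/h$ smoothable fine compactified moduli spaces of type $(r,d)$. This number is $r^{n-1}(n-1)!$ for $I_n$, it is $48r^4$ for $I_0^*$, and it is $696729600\,r^8$ for $II^*$.

For $I_n$, Theorem~\ref{structure} gives $\Simp^{r,d}(F)\cong\Simp^{1,d}(F)$. So the list of nonsmoothable spaces in \cite[Section~3]{PT} is complete in every rank.
\end{example}

\section{Classification in families}

We use the following theorem of Shi \cite{Shi}, in the simply laced case. Let $(k_\beta)$ be integers indexed by the positive roots of a finite root system. The inequalities $k_\beta<\phi(\beta)<k_\beta+1$ define an alcove if and only if
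\[
0\leq k_{\beta+\beta'}-k_\beta-k_{\beta'}\leq1
\]
whenever $\beta$, $\beta'$ and $\beta+\beta'$ are positive roots.

\begin{definition}
An integer valued function $f$ on the root subcurves of $F$ is \emph{mildly superadditive of degree $d$} if
\[
f(Z)+f(F-Z)=d-1,\qquad 0\leq f(Z+Z')-f(Z)-f(Z')\leq1
\]
whenever all the arguments are root subcurves.
\end{definition}

If $\phi$ lies in an alcove, the function $Z\mapsto\lfloor\phi(Z)\rfloor$ has these properties. Conversely, such an $f$ is determined by its values on the root subcurves not containing $C_0$, and Shi's theorem applies to those values. So mildly superadditive functions of degree $d$ correspond bijectively to alcoves.

\begin{theorem}\label{families}
Let $X/B$ be a regular family of Kodaira curves. There is a bijection between
\begin{enumerate}
\item the fine compactified moduli spaces $M$ of type $(r,d)$ for $X/B$, and
\item the functions $f\colon\pi_0(H)\to\Z$ that are mildly superadditive of degree $d$ on every fibre.
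\end{enumerate}
It is characterised by $M_b=M_{\al_b}(X_b)$, where $\al_b$ is the alcove defined by $f$ on $X_b$. Every such $M$ is given by a polarisation \'etale locally on $B$.
\end{theorem}
\begin{proof}
Fix $b\in B$ and an alcove $\al$ of $X_b$. On a small neighbourhood $U$ of $b$, choose a $\Q$-line bundle $\phi$ whose multidegree on $X_b$ lies in $\al$. The function $Z\mapsto\phi(Z)$ is locally constant on $H_U$, and every component of $H_U$ meets the fibre over $b$. So this function takes no integer values, and Corollary~\ref{relative} applies to $M_\phi$.

Let $M$ be as in (1). Pulling back to a curve as in Definition~\ref{regular}, we obtain an open subspace of simple sheaves on a smoothing of $X_b$ that is proper over the curve. The map $q$ is an isomorphism on it, as in the proof of Theorem~\ref{single}. Hence $M_b=M_{\al_b}(X_b)$ for a unique alcove $\al_b$. These alcoves define a function $f$ on the points of $H$ that is mildly superadditive on every fibre.

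To see that $f$ is locally constant, take $\phi$ as above for $\al=\al_b$. The sets $M_U\setminus M_\phi$ and $M_\phi\setminus M_U$ are closed in spaces that are proper over $U$, and they do not meet the fibre over $b$. So $M=M_\phi$ near $b$. By the injectivity in Theorem~\ref{single}, we have $f=\lfloor\phi\rfloor$ there.

Conversely, let $f$ be as in (2), let $\al_b$ be the corresponding alcoves, and let $M$ be the union of the sets $M_{\al_b}(X_b)$. Take $\phi$ as above for $\al=\al_b$. The functions $f$ and $\lfloor\phi\rfloor$ are locally constant on $H_U$ and agree over $b$, so they are equal. Hence $M_U=M_\phi$. It follows that $M$ is open and proper over $B$. The two constructions are inverse to each other.
\end{proof}

\subsection{The universal stable curve of genus one}

We define fine compactified moduli spaces for $\Cb/\Mb$ in the same way as above. The only new feature is the presence of rational tails.

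\begin{lemma}\label{tails}
A simple sheaf $E$ of rank $r$ on a nodal curve of genus one is locally free along the rational tails. Its restriction to each component of a tail has the form $\cO(a)^{\oplus r}$.
\end{lemma}
\begin{proof}
Let $R\cong\mathbb P^1$ be a component meeting the rest of the curve in one point $p$. Let $Q$ be $E|_R$ modulo torsion, and let $K\subset E$ be the largest subsheaf supported on $R$. Then $Q(-p)\subset K\subset Q$, and the first inclusion is an equality exactly when $E$ is free at $p$.

A nonzero map $Q\to K$ would give a nonscalar endomorphism of $E$. So every summand of $K$ has smaller degree than every summand of $Q$. This forces $Q=\cO(a)^{\oplus r}$ and $K=Q(-p)$. Every endomorphism of the restriction of $E$ to the rest of the curve now extends over $R$, so that restriction is simple. We conclude by induction.
\end{proof}

\begin{corollary}\label{universal}
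The fine compactified moduli spaces of type $(r,d)$ for $\Cb/\Mb$ are in bijection with the pairs $(f,g)$ of the following kind. The function $g$ assigns an arbitrary integer to each subset of $\{1,\dots,n\}$ with at least two elements. The function $f$ assigns an integer to each nonempty subset of $\{1,\dots,n-1\}$, subject to
\[
0\leq f(I\cup J)-f(I)-f(J)\leq1\qquad\text{for disjoint }I,J.
\]
\end{corollary}
\begin{proof}
Let $\tau\colon\Cb\to X$ be the contraction of the rational tails, given by the reduction to small weights in \cite{Ha}. The fibres of $X$ have type $I_m$. Curves transverse to the boundary of $\Mb$ show that $X/\Mb$ is a regular family. By Lemma~\ref{tails}, the functors $\tau^*$ and $\tau_*$ identify $\Simp^{r,d}(X/\Mb)$ with the open subspace of simple sheaves on $\Cb$ that have degree zero on all tails.

For $|I|\geq2$, let $\Delta_I\subset\Mb$ be the divisor of curves having a tail marked by $I$, and let $D_I\subset\Cb$ be the divisor swept out by that tail. The bundle $\cO(D_I)$ has degree $-1$ on the tail marked by $I$, and total degree zero on every other tail and on the fibres. So every simple sheaf has a twist by these bundles that comes from $X$. In particular, every simple sheaf is a limit of sheaves on nonsingular curves.

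A fine compactified moduli space $M$ is therefore irreducible, and its fibres are connected by Zariski's connectedness theorem. As $\Delta_I$ is connected, the degree on the tail marked by $I$ is constant on $M|_{\Delta_I}$. By Lemma~\ref{tails} it equals $r\,g(I)$ for an integer $g(I)$. Twisting by $\cO(\sum g(I)D_I)$ turns $M$ into a fine compactified moduli space for $X$. This operation can be reversed for every $g$.

It remains to apply Theorem~\ref{families} to $X$. Its root subcurves are the proper chains in the cycles of rational curves. The set $I$ of markings on a chain is locally constant on $H$. The chains with a given $I$ are parametrised by the connected space $\overline{\mathcal M}_{0,|I|+2}\times\overline{\mathcal M}_{0,n-|I|+2}$. Hence $\pi_0(H)$ is the set of nonempty proper subsets of $\{1,\dots,n\}$.

Take for $C_0$ the component carrying the last marking. Then $f$ is determined by its values on the subsets of $\{1,\dots,n-1\}$, and these are subject only to Shi's inequalities. Any two disjoint nonempty such subsets are the markings of adjacent chains in some fibre. So the inequalities are the ones in the statement.
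\end{proof}

\begin{example}
Let $n\geq6$. Following \cite[Section~6]{PT}, set $f(I)=1$ if $I$ contains $\{1,3,5\}$ or $\{2,4,5\}$, and $f(I)=0$ otherwise. This function satisfies the inequalities of Corollary~\ref{universal}. A polarisation defined on the whole family is additive in $I$, so it satisfies
\[
\phi(\{1,3,5\})+\phi(\{2,4,5\})=\phi(\{2,3,5\})+\phi(\{1,4,5\}).
\]
If $f=\lfloor\phi\rfloor$, the left side would be greater than $2$ and the right side smaller than $2$. Thus, in every rank, there are fine compactified universal moduli spaces that come from no global polarisation.
\end{example}

\end{document}
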